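\documentclass[12pt]{amsart}

\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{reminder}[theorem]{Reminder}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\newcommand\Proj{\operatorname{Proj}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\depth{\operatorname{depth}}
\newcommand\codim{\operatorname{codim}}
\newcommand\Sec{\operatorname{Sec}}
\newcommand\Sing{\operatorname{Sing}}
\newcommand\Quot{\operatorname{Quot}}
\newcommand\Ann{\operatorname{Ann}}
\newcommand\PP{{\mathbb P}}
\newcommand\OO{{\mathcal O}}
\newcommand\mm{{\mathfrak m}}
\newcommand\cc{{\mathfrak c}}

\begin{document}

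\title[ALMOST MINIMAL DEGREE VIA INNER PROJECTION]
      {VARIETIES OF ALMOST MINIMAL DEGREE VIA INNER PROJECTION}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof, valid in every characteristic, of the structure
theorem of Brodmann and Schenzel for projective varieties $X$ with
$\deg X = \codim X + 2$. Such a variety is either normal and
arithmetically Gorenstein or a projection of a variety of minimal degree
from an outer point. In the second case its arithmetic depth is one more
than the dimension of the secant cone.

The proof rests on a direct sum decomposition which describes the
normalized coordinate ring of $X$ in terms of the projection of $X$ from
one of its smooth points. This reduces the dichotomy to cubic
hypersurfaces. The depth and the secant cone are then read off from a
basis over a Noether normalization.
\end{abstract}

\maketitle
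\thispagestyle{empty}

\section{Introduction}

Let $k$ be an algebraically closed field of any characteristic, and let
$X \subset \PP^r_k$ be a reduced, irreducible and non-degenerate
projective variety of dimension $d \geq 1$. Classically one has
\begin{equation} \label{bound}
   \deg X \geq \codim X + 1
\end{equation}
(cf.\ \cite{EH}). One says that $X$ is of \emph{minimal degree} if
equality holds, and of \emph{almost minimal degree} if
$\deg X = \codim X + 2$. The \emph{arithmetic depth} of $X$ is the depth
of its homogeneous coordinate ring $A$. We call $X$ \emph{arithmetically}
normal, Cohen-Macaulay or Gorenstein if $A$ has the property in question.

For a variety $\tilde X \subset \PP^{r+1}_k$ and a point
$p \notin \tilde X$, the \emph{secant cone} $\Sec_p(\tilde X)$ is the
union of $p$ and all lines through $p$ which meet $\tilde X$ in a scheme
of length at least $2$. Our purpose is to give a simple proof of the main
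result of Brodmann and Schenzel \cite[Theorem 1.1]{BS}.

\begin{theorem} \label{main}
For $1 \leq t \leq d+1$ the following conditions on $X$ are equivalent.
\begin{itemize}
\item[(i)] $X$ has almost minimal degree and arithmetic depth $t$, and
it is not arithmetically normal.
\item[(ii)] $X$ has almost minimal degree and arithmetic depth $t$, and
if $t = d+1$ then $X$ is not normal.
\item[(iii)] $X$ has almost minimal degree and arithmetic depth $t$, and
$X$ is normal if and only if $t = 1$.
\item[(iv)] $X$ is the projection of a variety
$\tilde X \subset \PP^{r+1}_k$ of minimal degree from a point
$p \notin \tilde X$ with $\dim \Sec_p(\tilde X) = t-1$.
\end{itemize}
The projection in {\rm (iv)} is necessarily birational.
\end{theorem}

The same arguments give the two companion results
\cite[Theorems 1.2 and 1.3]{BS}. The first is the basic dichotomy.

\begin{theorem} \label{dichotomy}
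Let $X$ be of almost minimal degree. Then either $X$ is normal and
arithmetically Gorenstein, or $X$ is a birational projection of a variety
$\tilde X \subset \PP^{r+1}_k$ of minimal degree from a point
$p \notin \tilde X$.
\end{theorem}

The second describes the projection. For a finite morphism
$\nu : \tilde X \to X$, let $\Sing(\nu)$ be the support of
$\nu_*\OO_{\tilde X}/\OO_X$. A local ring $(R,\mm)$ of dimension at least
$2$ is \emph{of Goto type} if $H^1_\mm(R) \simeq R/\mm$ and
$H^i_\mm(R) = 0$ for $i \neq 1, \dim R$. We put $\PP^{-1}_k = \emptyset$.

\begin{theorem} \label{geometry}
Let $\tilde X \subset \PP^{r+1}_k$ be of minimal degree, and let
$\varrho$ be the projection from a point $p \notin \tilde X$. Suppose
that $\varrho$ induces a birational morphism $\nu : \tilde X \to X$, and
let $t$ be the arithmetic depth of $X$. Then:
\begin{itemize}
\item[(a)] $\nu$ is the normalization of $X$.
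\item[(b)] $\Sec_p(\tilde X)$ is a linear space $\PP^{t-1}_k$.
\item[(c)] $\Sing(\nu) = \varrho(\Sec_p(\tilde X) \setminus \{p\})$ is a
linear space $\PP^{t-2}_k$, and it is the non-normal locus of $X$.
\item[(d)] If $t \leq d$, then $\Sing(\nu)$ is also the non-$S_2$ locus
and the non-Cohen-Macaulay locus of $X$. If $2 \leq t \leq d$, the local
ring of $X$ at the generic point of $\Sing(\nu)$ is of Goto type.
\item[(e)] $\nu^{-1}(\Sing(\nu)) = \Sec_p(\tilde X) \cap \tilde X$ is a
quadric in $\Sec_p(\tilde X)$.
\end{itemize}
\end{theorem}

For the proofs of these three theorems see Section~\ref{proofs}. The
results of \cite{BS} on ambient scrolls and Betti numbers are not treated
here.

The proof in \cite{BS} proceeds by induction on hyperplane sections. It
uses deficiency modules, the endomorphism ring of the canonical module,
vanishing results on surfaces, and a separate argument for non-normal Del
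Pezzo varieties. The dichotomy also follows from Fujita's theory of
polarized varieties of $\Delta$-genus one \cite[(6.4.6), (9.2)]{Fu}, and
the cohomology of these varieties was studied by Hoa, St\"uckrad and
Vogel \cite{HSV}. The shortest earlier route that we know is that of Park
\cite{P}. He takes the existence of $\tilde X$ from Fujita's theory, and
then analyses the projection by Koszul cohomology, for any variety with
property $N_2$. Ahn and Kwak \cite{AK} treat such projections by mapping
cones.

Our proof of Theorem~\ref{main} needs no classification, no hyperplane
sections, no cohomology and no information on the syzygies of $\tilde X$.
It uses only \eqref{bound} and textbook commutative algebra. Its core is
the following statement about the normalization $B$ of $A$
(Theorem~\ref{key}):
\[
   \text{\emph{if $\deg X \leq \codim X + 2$ and $B_1 = A_1$, then
   $B = A$ and $A$ is Cohen-Macaulay.}}
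\]
So a failure of arithmetic normality is always witnessed by an integral
element of degree one, and adjoining this element produces $\tilde X$.

Several ingredients have precedents. Projecting from points of the
variety until a cubic is reached is the method of del Pezzo \cite{dP}.
Han and Kwak \cite[Theorem 4.1]{HK} proved, by partial elimination
ideals, that projection from a smooth point preserves the depth of a
variety whose ideal is generated by quadrics. Lemma~\ref{inner} is a
relative of their result. It concerns normalizations, and this is why it
needs no hypothesis on equations. The shape of a non-normal cubic in
Lemma~\ref{cubic} is well known (cf.\ \cite{LPS}). The description of
$B/A$ in Proposition~\ref{outer} is due to \cite{BS}, and was extended in
\cite{P}. We obtain it over a Noether normalization, a point of view
taken for related problems by Cuong and Kwak \cite{CK}. The Gorenstein
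property is a special case of a theorem of Stanley \cite{St}.

Section~\ref{prelim} fixes notation. In Section~\ref{innersec} we prove
the statement displayed above. In Section~\ref{outersec} we study
projections of varieties of minimal degree. Section~\ref{proofs} draws
the conclusions, and Section~\ref{examples} contains two examples.

\section{Preliminaries} \label{prelim}

\begin{notation}
Throughout, $X \subset \PP^r_k$ is as in the introduction, $c := r-d$ is
its codimension, and $A$ is its homogeneous coordinate ring. We write $B$
for the integral closure of $A$ in its quotient field $\Quot(A)$. It is a
graded domain $k \oplus B_1 \oplus B_2 \oplus \cdots$, finite over $A$.
\end{notation}

We shall use the following standard facts (cf.\ \cite{BH}, \cite{E},
\cite{M}).

\begin{reminder} \label{facts}
A) The integral closure of a domain $R$ in a field $L \supset R$ is the
intersection of the valuation rings of $L$ which contain $R$. If $R$ is
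of finite type over $k$ and $L$ is finite over $\Quot(R)$, this closure
is a finite $R$-module. The integral closure of a graded subring in a
graded ring is graded.

B) Let $R \supset A$ be a graded domain which is finite and of rank
$\delta$ over $A$. Then
\[
   \dim_k R_n = \delta \cdot \deg X \cdot \frac{n^d}{d!} + O(n^{d-1}).
\]

C) Let $R$ be as in part B). Then $d+1$ general elements of $A_1$ form a
system of parameters of $A$ and of $R$. They generate a polynomial ring
$P$, a \emph{Noether normalization}, over which $R$ is finite of rank
$\delta \cdot \deg X$. By the Auslander-Buchsbaum formula,
$\depth R = d+1 - \operatorname{pd}_P R$. In particular, $R$ is
Cohen-Macaulay if and only if it is free over $P$.

D) By Serre's criterion, a Noetherian domain is normal if and only if it
satisfies $R_1$ and $S_2$.
\end{reminder}

\begin{remark} \label{adjoin}
Suppose that there is an element $y \in B_1 \setminus A_1$. Then $A[y]$
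is the homogeneous coordinate ring of a non-degenerate variety
$\tilde X \subset \PP^{r+1}_k$. As $A[y]$ is finite and of rank one over
$A$, the variety $X$ is a birational projection of $\tilde X$ from a
point $p \notin \tilde X$, and
\[
   \deg \tilde X = \deg X, \qquad \codim \tilde X = c+1 .
\]
By \eqref{bound}, applied to $\tilde X$, this cannot happen if $X$ is of
minimal degree. If $X$ is of almost minimal degree, then $\tilde X$ is of
minimal degree.
\end{remark}

\section{Inner projections and normalization} \label{innersec}

\begin{notation}
Assume $c \geq 1$. Let $x \in X$ be a smooth closed point, with local
ring $(\OO,\mm)$. Let $V \subset A_1$ be the space of linear forms
vanishing at $x$, and fix $w \in A_1 \setminus V$. Thus $\OO$ is the
localization of $k[V/w]$ at the maximal ideal generated by $V/w$.

The ring $A' := k[V] \subset A$ is the homogeneous coordinate ring of a
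non-degenerate variety $X' \subset \PP^{r-1}_k$, the closure of the
projection of $X$ from $x$. Let $B'$ be the integral closure of $A'$ in
$\Quot(A)$. It is a normal graded subring of $B$.

Finally, choose $z_1,\ldots,z_d \in V$ such that the elements $z_i/w$
generate $\mm$. This holds for a general choice. Write
$z = z_1,\ldots,z_d$, and let $T$ be the polynomial ring
$k[w,z] \subset A$.
\end{notation}

\begin{lemma} \label{inner}
In this notation:
\begin{itemize}
\item[(a)] $B = B' \oplus wT$ as graded $k[z]$-modules.
\item[(b)] $\dim X' = d$, the ring $B'$ is finite over $A'$, and its rank
$\delta$ satisfies
\[
   \delta \cdot \deg X' = \deg X - 1 .
\]
\item[(c)] If $B'$ is Cohen-Macaulay, then so is $B$.
\end{itemize}
\end{lemma}

\begin{proof}
(a): Let $f \in B_n$. The rational function $f/w^n$ is integral over
$k[V/w]$, so it lies in the regular ring $\OO$. We claim that
\begin{equation} \label{order}
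   f \in B' \quad \Longleftrightarrow \quad f/w^n \in \mm^n .
\end{equation}

If $f \in B'$, there is an equation
$f^m + a_1 f^{m-1} + \cdots + a_m = 0$ with $a_i \in A'_{in}$. Divide it
by $w^{mn}$, and note that $a_i/w^{in} \in \mm^{in}$. The $\mm$-adic
order is a valuation, since $\OO$ is regular. If $f/w^n$ had order less
than $n$, the first term would have smaller order than all the others,
which is impossible.

Conversely, let $f/w^n \in \mm^n$, and let $W$ be a valuation ring of
$\Quot(A)$ containing $A'$. We must show that $f \in W$. If $w \in W$,
then $A \subset W$, and so $B \subset W$. If $w \notin W$, then $1/w$ and
hence $V/w$ lie in the maximal ideal of $W$. Therefore $\OO \subset W$,
and $f \in w^n\mm^n = V^n\OO \subset W$. This proves \eqref{order}.

Thus the map $B_n \to \OO/\mm^n$, $f \mapsto f/w^n$, has kernel $B'_n$.
It sends the monomial basis of $(wT)_n$ to the monomials of degree less
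than $n$ in the $z_i/w$, and these form a basis of $\OO/\mm^n$. Hence
$B_n = B'_n \oplus (wT)_n$. Both $B'$ and $wT$ are stable under
multiplication by the $z_i$.

(b): The field $\Quot(B')$ is algebraic over $\Quot(A')$ and lies in the
finitely generated field $\Quot(A)$. So it is finite over $\Quot(A')$,
and $B'$ is finite over $A'$. By (a),
\[
   \dim_k B'_n = \dim_k B_n - \binom{n+d-1}{d}
               = (\deg X - 1)\frac{n^d}{d!} + O(n^{d-1}).
\]
As $\deg X \geq 2$, we get $\dim A' = \dim B' = d+1$. Now apply
Reminder~\ref{facts} B) to $X'$.

(c): Choose $z$ general, so that it is part of a system of parameters of
$B'$. Then $z$ is a regular sequence on $B'$, and $\bar B' := B'/(z)B'$
has depth $1$. As $z$ is also regular on $wT$, part (a) shows that $z$ is
regular on $B$ and that
\[
   \bar B := B/(z)B = \bar B' \oplus w\,k[w].
\]
It remains to show that a homogeneous element $f \in \bar B$ which is
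killed by $B_+$ is zero. Evaluation at $x$ defines a ring homomorphism
$B \to k[w]$, sending $g \in B_n$ to $(g/w^n)(x)\,w^n$. By \eqref{order}
it kills $B'_+$. So it induces a homomorphism $\varphi : \bar B \to k[w]$
with kernel $\bar B'_+$. From $wf = 0$ we get $\varphi(f) = 0$, so
$f \in \bar B'$. But $f$ is killed by $B'_+$ and $\depth \bar B' = 1$.
Hence $f = 0$.
\end{proof}

Next we treat the case on which our induction is based. A \emph{vertex}
of a projective variety $Y$ is a point $q \in Y$ such that $Y$ contains
every line joining $q$ to another point of $Y$. The vertices of $Y$ form
a linear space, possibly empty: they correspond to the vectors $v$ such
that the affine cone over $Y$ is stable under translation by $kv$.

\begin{lemma} \label{cubic}
Let $X \subset \PP^{d+1}_k$ be a hypersurface of degree at most $3$. If
$A$ is not normal, then $B_1 \neq A_1$.
\end{lemma}

\begin{proof}
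Let $f$ be the equation of $X$. As $A$ is Cohen-Macaulay, Serre's
criterion shows that the singular locus of $X$ has an irreducible
component $Z$ of dimension $d-1$.

We claim that $Z$ is linear, and for this we may assume $d \geq 2$. On a
line joining two points of $Z$, the form $f$ has two double zeros, so the
line lies in $X$. Hence, for $q \in Z$, the cone over $Z$ with vertex $q$
is an irreducible variety between $Z$ and $X$, and so equals one of them.
Thus each point of $Z$ is a vertex of $Z$ or of $X$. Being irreducible,
$Z$ lies in one of the two spaces of vertices. Both are linear spaces in
the non-linear variety $X$, so they have dimension at most $d-1$. The
claim follows.

Choose coordinates with $Z = \{x_0 = x_1 = 0\}$. As $f$ and its partial
derivatives vanish on $Z$, we may write
\[
   f = \alpha x_0^2 + \beta x_0x_1 + \gamma x_1^2
\]
with forms $\alpha,\beta,\gamma$ of degree $\deg f - 2$. They are not
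constants, since $f$ is irreducible. So $f$ is a cubic and they are
linear. The element $y := \alpha x_0/x_1 \in \Quot(A)$ satisfies
$y^2 + \beta y + \alpha\gamma = 0$, so $y \in B_1$. If $y$ were equal to
a linear form $\ell$, the quadric $\alpha x_0 - \ell x_1$ would vanish on
$X$, and hence identically. Then $x_1$ would divide $\alpha$, and thus
$f$. This is a contradiction, so $y \notin A_1$.
\end{proof}

We are now ready for the central result.

\begin{theorem} \label{key}
Assume that $\deg X \leq c+2$ and $B_1 = A_1$. Then $A$ is normal and
Cohen-Macaulay.
\end{theorem}

\begin{proof}
(\emph{Induction on $c$}). The case $c = 0$ is trivial, and the case
$c = 1$ follows from Lemma~\ref{cubic}. So let $c \geq 2$, and project
from a smooth point of $X$. By Lemma~\ref{inner} (b) the variety $X'$ has
codimension $c-1$, so $\deg X' \geq c$ by \eqref{bound}. Moreover
\[
   \delta \cdot \deg X' = \deg X - 1 \leq c+1 < 2c .
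\]
Hence $\delta = 1$, so that $B'$ is the normalization of $A'$, and
$\deg X' \leq \codim X' + 2$. By Lemma~\ref{inner} (a),
\[
   \dim_k B'_1 = \dim_k B_1 - 1 = \dim_k A_1 - 1 = \dim_k A'_1 .
\]
By induction, $B' = A'$ and this ring is Cohen-Macaulay. Therefore
$B = A' \oplus wT \subset A$, and $A = B$ is Cohen-Macaulay by
Lemma~\ref{inner} (c).
\end{proof}

Part (a) of the following corollary is classical (cf.\ \cite{EH}).

\begin{corollary} \label{cor}
\begin{itemize}
\item[(a)] If $X$ is of minimal degree, then $A$ is normal and
Cohen-Macaulay.
\item[(b)] If $X$ is of almost minimal degree and $A$ is normal, then $A$
is Cohen-Macaulay.
\item[(c)] If $X$ is of almost minimal degree and $A$ is not normal, then
$X$ is a birational projection of a variety
$\tilde X \subset \PP^{r+1}_k$ of minimal degree from a point
$p \notin \tilde X$.
\end{itemize}
\end{corollary}

\begin{proof}
In (a) we have $B_1 = A_1$ by Remark~\ref{adjoin}, and in (b) by
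hypothesis. So Theorem~\ref{key} applies. In (c), Theorem~\ref{key} gives
$B_1 \neq A_1$, and we conclude by Remark~\ref{adjoin}.
\end{proof}

\section{Projections of varieties of minimal degree} \label{outersec}

\begin{notation} \label{outernot}
In this section $\tilde X \subset \PP^{r+1}_k$ is of minimal degree, and
the projection $\varrho$ from a point $p \notin \tilde X$ induces a
birational morphism $\nu : \tilde X \to X$. The homogeneous coordinate
ring of $\tilde X$ is finite and birational over $A$. By
Corollary~\ref{cor} (a) it is normal and Cohen-Macaulay, so it equals
$B$. In particular $\nu$ is the normalization of $X$, we have
$B_1 = A_1 \oplus ky$ for some $y$, and
\[
   \deg X = \deg \tilde X = c+2 .
\]
We write $\cc := \Ann_A(B/A)$ for the conductor, which is an ideal of
both $A$ and $B$.
\end{notation}

\begin{proposition} \label{outer}
There is an integer $s \in \{0,\ldots,d\}$ such that:
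\begin{itemize}
\item[(a)] $\depth A = s+1$.
\item[(b)] $A/\cc$ is a polynomial ring in $s$ variables of degree one,
and $B/A$ is a free $A/\cc$-module whose basis is the class of $y$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $P \subset A$ be a Noether normalization as in
Reminder~\ref{facts} C). Extend a basis of $P_1$ to a basis of $A_1$ by
elements $u_1,\ldots,u_c$. The $P$-module $B$ is free of rank $c+2$, and
the $c+2$ elements $1,u_1,\ldots,u_c,y$ are linearly independent modulo
$P_+B$. So they form a basis. Put
$F := P \oplus Pu_1 \oplus \cdots \oplus Pu_c$. As $F \subset A$, we have
\begin{equation} \label{split}
   B = F \oplus Py, \qquad A = F \oplus Jy
\end{equation}
for a homogeneous ideal $J \subset P$. Here $J \neq P$ because
$y \notin A$, and $J \neq 0$ because $A$ and $B$ have the same rank.

We claim that $J$ is generated by linear forms. Let $J' \subset J$ be the
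ideal generated by $J_1$, and consider the $P$-module
\[
   R := F \oplus J'y = F + J'B .
\]
It agrees with $A$ in degrees at most $2$. So it contains all products
$u_iu_j$, and hence $F \cdot F \subset R$. As $J'B$ is an ideal of $B$,
it follows that $R$ is a ring. Since $R$ contains $A_1$, we get $R = A$,
that is $J' = J$.

So $J$ is generated by $d+1-s$ independent linear forms, for some
$s \in \{0,\ldots,d\}$. By \eqref{split} and the Koszul resolution,
$\operatorname{pd}_P A = \operatorname{pd}_P J = d-s$. This gives (a).

By \eqref{split} again, $B/A \simeq (P/J)(-1)$ is generated by the class
of $y$ over $P$, and so also over $A$. Hence
$P/J \simeq A/\cc \simeq (B/A)(1)$. This gives (b).
\end{proof}

\begin{corollary} \label{secant}
Let $s$ be as above and let $\Lambda := \Proj(A/\cc) \subset X$. Then:
\begin{itemize}
\item[(a)] $\Lambda$ is a linear space $\PP^{s-1}_k$. It is equal to
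$\Sing(\nu)$ and to the non-normal locus of $X$.
\item[(b)] $\Sec_p(\tilde X) = \{p\} \cup \varrho^{-1}(\Lambda)$ is a
linear space $\PP^s_k$, and it meets $\tilde X$ in the quadric
$\nu^{-1}(\Lambda)$.
\end{itemize}
\end{corollary}

\begin{proof}
(a): By Proposition~\ref{outer} (b), $\Lambda$ is a linear space of
dimension $s-1$ and $\nu_*\OO_{\tilde X}/\OO_X \simeq \OO_\Lambda(-1)$.
Now recall that $\nu$ is the normalization.

(b): The exact sequence $0 \to A/\cc \to B/\cc \to B/A \to 0$ shows that
$B/\cc$ is free over $A/\cc$ with basis $1,y$. Thus
\[
   B/\cc \simeq (A/\cc)[Y]/(Q)
\]
for a quadratic form $Q$ which is monic in $Y$. So
$\nu^{-1}(\Lambda) = \Proj(B/\cc)$ is the quadric $Q = 0$ in the linear
space $\{p\} \cup \varrho^{-1}(\Lambda) = \Proj((A/\cc)[Y])$. In
particular, the fibres of $\nu$ over closed points of $\Lambda$ have
length $2$. Over $X \setminus \Lambda$ the map $\nu$ is an isomorphism.
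As the fibres of $\nu$ are the intersections of $\tilde X$ with the lines
through $p$, the assertion follows.
\end{proof}

\section{Proofs of the main results} \label{proofs}

\begin{proof}[Proof of Theorem~\ref{main}]
(i) $\Longrightarrow$ (ii), (iii), (iv): By Corollary~\ref{cor} (c) we
are in the situation of Notation~\ref{outernot}, and $s = t-1$ by
Proposition~\ref{outer}. By Corollary~\ref{secant}, the secant cone has
dimension $t-1$, and $X$ is normal if and only if $t = 1$. This gives
(iv) and (iii). It also gives (ii), as $d+1 > 1$.

(ii) $\Longrightarrow$ (i) and (iii) $\Longrightarrow$ (i): If $A$ is
normal, then $X$ is normal, and $t = d+1 > 1$ by Corollary~\ref{cor} (b).
This is incompatible with (ii) and with (iii).

(iv) $\Longrightarrow$ (i): The projection $\nu : \tilde X \to X$ is
finite. If it were not birational, then $\nu_*\OO_{\tilde X}$ would have
rank at least $2$, so every fibre would have length at least $2$. Then
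$\Sec_p(\tilde X)$ would be the whole cone over $X$, of dimension
$d+1 > t-1$. So $\nu$ is birational and Notation~\ref{outernot} applies.
Hence $X$ is of almost minimal degree and $A \neq B$. By
Proposition~\ref{outer} and Corollary~\ref{secant},
\[
   \depth A = s+1 = \dim \Sec_p(\tilde X) + 1 = t . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dichotomy}]
By Corollary~\ref{cor} (b) and (c), it suffices to show that $A$ is
Gorenstein whenever it is Cohen-Macaulay. In that case $A$ is free of
rank $c+2$ over a Noether normalization $P$. So it has a homogeneous
basis $1,u_1,\ldots,u_c,v$ with $\deg u_i = 1$ and $\deg v \geq 2$. As
$A/P_+A$ is generated in degree one, $\deg v = 2$.

Let $\lambda : A \to P$ be the coefficient of $v$. The pairing
$(a,b) \mapsto \lambda(ab)$ is non-degenerate over $\Quot(P)$, because
$A \otimes_P \Quot(P)$ is a field. The degrees of the basis elements add
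up to $c+2$, and $\lambda$ lowers degrees by $2$. So the determinant of
the pairing is homogeneous of degree $2(c+2) - 2(c+2) = 0$, and hence is
a unit. Thus $A \simeq \Hom_P(A,P)$ as $A$-modules, up to a shift, and
$A$ is Gorenstein.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{geometry}]
Statements (a), (b), (c) and (e) are contained in
Notation~\ref{outernot} and Corollary~\ref{secant}, as $s = t-1$.

(d): Outside $\Lambda = \Sing(\nu)$, the variety $X$ is locally
isomorphic to $\tilde X$ and so is Cohen-Macaulay. This settles the case
$t = 1$. Let $2 \leq t \leq d$ and let $\eta$ be the generic point of
$\Lambda$. Then $\dim \OO_{X,\eta} = d-t+2 \geq 2$, and
Proposition~\ref{outer} (b) gives an exact sequence
\[
   0 \to \OO_{X,\eta} \to (\nu_*\OO_{\tilde X})_\eta
     \to \kappa(\eta) \to 0 .
\]
Its middle term is a maximal Cohen-Macaulay module, so $\OO_{X,\eta}$ is
of Goto type. In particular it has depth $1$ and is not $S_2$. As $S_2$
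is preserved by localization, no point of $\Lambda$ is an $S_2$-point or
a Cohen-Macaulay point of $X$.
\end{proof}

\section{Examples} \label{examples}

In the proof of Proposition~\ref{outer}, the ideal $J$ is generated by
the coefficients of $y$ in the products $u_iu_j$. So the depth can be
read off from a multiplication table.

\begin{example}
Let $B = k[\sigma^4,\sigma^3\tau,\sigma^2\tau^2,\sigma\tau^3,\tau^4]$ be
the coordinate ring of the rational normal quartic, and let
$P = k[\sigma^4,\tau^4]$.

A) Take $u_1 = \sigma^3\tau$, $u_2 = \sigma\tau^3$ and
$y = \sigma^2\tau^2$. Then $u_1^2 = \sigma^4y$ and $u_2^2 = \tau^4y$, so
$J = P_+$. The quartic $X \subset \PP^3_k$ with $A = P[u_1,u_2]$ is
smooth and has arithmetic depth $1$.

B) Take $u_1 = \sigma^2\tau^2$, $u_2 = \sigma\tau^3$ and
$y = \sigma^3\tau$. Now $u_1^2 \in P$, $u_1u_2 = \tau^4y$ and
$u_2^2 = \tau^4u_1$, so $J = (\tau^4)$. The quartic $X$ has arithmetic
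depth $2$ and exactly one non-normal point.
\end{example}

\begin{example}
The degree bound in Theorem~\ref{key} is sharp. Let $X$ be a plane
quartic whose only singularity is a node, so that $\deg X = c+3$. Its
normalization has genus $2$, and Riemann-Roch gives
$\dim_k B_1 = 3 = \dim_k A_1$. But $A$ is not normal.
\end{example}

\end{document}
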